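# Short proofs for the Widom factors of arcs, stars and polynomial preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Eichinger and Rubin showed that the Widom factors of a symmetric star tend to 2, using Bernstein's asymptotic formula for Chebyshev polynomials with a vanishing weight. We give a direct proof of about one page. The lower bound comes from a single integration against a Poisson kernel, and it is insensitive to zeros of the weight. The same proof yields their theorem on quadratic preimages. We also prove their theorem on Jordan arcs without the theory of sets of minimal capacity. Finally, we show that the limit is 2 for every connected polynomial preimage of an interval, which confirms their conjecture on Shabat polynomials.

**Keywords** Chebyshev polynomials, Widom factors, star graphs, Poisson kernel

**Mathematics Subject Classification** 41A50, 30C10, 30H10

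## 1. Introduction

For an infinite compact set $\mathsf E\subset\mathbb C$, write $T_n^{\mathsf E}$ for the monic polynomial of degree $n$ whose supremum norm on $\mathsf E$ is least. Two classical facts about these polynomials will be used. Chebyshev's theorem gives
$$\|T_n^{[-2,2]}\|_{[-2,2]}=2,\qquad n\ge1, \tag{1.1}$$
and the Faber–Fekete–Szegő theorem [12, Corollary 5.5.5] identifies the logarithmic capacity as
$$\operatorname{Cap}(\mathsf E)=\lim_{n\to\infty}\|T_n^{\mathsf E}\|_{\mathsf E}^{1/n}. \tag{1.2}$$

Our notation is as follows.

- $\mathbb D$ is the open unit disk and $\mathbb T$ is the unit circle.
- For a function $f$ on $\mathbb T$, $\int f$ is its mean value, $\widehat f(n)=\int f\zeta^{-n}$, and $\|f\|_\infty$ is the essential supremum of $|f|$.
- $H^p$ is the Hardy space of $\mathbb D$. Its members are identified with their boundary values.

### 1.1. Widom factors

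The Widom factors
$$\mathcal W_n(\mathsf E)=\|T_n^{\mathsf E}\|_{\mathsf E}/\operatorname{Cap}(\mathsf E)^n$$
are invariant under complex affine maps, and they equal 2 for a line segment. Widom [15] expected the limit 2 for every smooth arc. Theorems 1–3 below, which address this prediction, are due to Christiansen, Eichinger and Rubin [5] and are numbered as in their paper. The first builds on work of Alpan [1] and is stated in [5] for arcs of class $C^{2+\epsilon}$.

**Theorem 1.** *Every Jordan arc $\mathsf E$ of class $C^2$ satisfies $\limsup_{n\to\infty}\mathcal W_n(\mathsf E)\le2$, with equality exactly when $\mathsf E$ is a line segment.*

The central result of [5], and our main subject, is that the limit 2 reappears for stars.

**Theorem 2.** *Let $m\ge1$ and $\mathsf E_m=\{z:z^m\in[-2,2]\}$. Then $\mathcal W_{mn}(\mathsf E_m)=2$ for all $n\ge1$, and*
$$\lim_{n\to\infty}\mathcal W_n(\mathsf E_m)=2,\qquad \lim_{m\to\infty}\mathcal W_{2m-1}(\mathsf E_m)=4.$$

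It has a companion for quadratic polynomials.

**Theorem 3.** *Let $a,b\in\mathbb C$, $\mathsf E=\{z:z^2+az+b\in[-2,2]\}$ and $c=b-a^2/4$. Then $\mathcal W_{2n}(\mathsf E)=2$ for all $n\ge1$, and*
$$\lim_{n\to\infty}\mathcal W_{2n+1}(\mathsf E)=\sqrt{2\bigl|c+\sqrt{c^2-4}\bigr|},$$
*where the root is chosen so that $|c+\sqrt{c^2-4}|\ge2$. For $c\in[-2,2]$ the limit is 2.*

Our lower bound does not rely on rotational symmetry. This lets us prove the following statement, which contains [5, Conjecture 1] and the extension to generalised Shabat polynomials suggested there.

**Theorem 4.** *If $P$ is a nonconstant polynomial and $\mathsf E=P^{-1}([-2,2])$ is connected, then $\lim_{n\to\infty}\mathcal W_n(\mathsf E)=2$.*

### 1.2. Earlier proofs

In [5], Theorems 2 and 3 are reduced to a weighted problem on an interval by a substitution of the kind used by Peherstorfer and Steinbauer [9]. We keep this easy step. The difficulty lies in the weighted problem, for which [5] uses a theorem of Bernstein [3]. Its proof in [5, Appendix A] (see also [13]) starts from Achieser's explicit extremal polynomials, approximates the weight from both sides, and then introduces zeros, first of integer order and then of fractional order. Alpan and Zinchenko [2] treat more general zeros by means of capacities of rational preimages and minorants built from rational functions. Jacobi weights are studied further in [6].

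Here the whole lower bound is Lemma 2. It needs no alternation, no exactly solvable weights and no approximation of the weight. Two older ideas lie behind it. One is Visser's proof of (1.1) by averaging over roots of unity [14]. The other is the pairing with the phase of an outer function, familiar from the $L^2$ theory [15]. Putting that phase into a Poisson kernel, which produces the sharp constant for the supremum norm, appears to be new. The trial polynomials in our upper bound have the classical Bernstein–Szegő form.

Theorem 1 is deduced in [5] from Alpan's results [1] and Stahl's characterisation of sets of minimal capacity. We retain Widom's weighted Faber polynomials [15, §11], which also underlie [1] and the recent determination of the exact limit for analytic arcs [4]. Their asymptotics are proved below from a version of Pommerenke's integral formula [10], a tool applied to curves with corners in [8]. The equality case then reduces to a comparison of Fourier coefficients. The use of a weight to control singular points in Section 4 is also in the spirit of [8].

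### 1.3. Outline

Theorem 1 is proved in Section 2. Section 3 contains the complete proof of Theorems 2 and 3 and can be read on its own. Theorem 4 is proved in Section 4, and Section 5 discusses the scope of the method.

## 2. Jordan arcs

Let $\mathsf E$ be a Jordan arc with a $C^2$ arc length parametrisation $\gamma:[0,L]\to\mathsf E$. After scaling, $\operatorname{Cap}(\mathsf E)=1$, and there is a conformal map
$$\psi(\zeta)=1/\zeta+b_0+b_1\zeta+\cdots$$
of $\mathbb D$ onto $\overline{\mathbb C}\setminus\mathsf E$. We use two textbook facts about its boundary behaviour.

- By Carathéodory's theory [11, Chapter 2], $\psi$ extends continuously to $\mathbb T$. The circle splits into two arcs, one for each side of $\mathsf E$, and each is mapped homeomorphically onto $\mathsf E$. Exchanging the two preimages of each point defines an orientation-reversing homeomorphism $\sigma$ of $\mathbb T$, with $\sigma\circ\sigma=\mathrm{id}$ and $\psi\circ\sigma=\psi$.
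- Since $\psi$ has bounded variation on $\mathbb T$, it is absolutely continuous there, $(\psi-1/\zeta)'\in H^1$, and $\frac{d}{dt}\psi(e^{it})=ie^{it}\psi'(e^{it})$ a.e. [7, Theorems 3.10 and 3.11]. As $\gamma^{-1}$ is Lipschitz, we have $\psi(e^{it})=\gamma(s(t))$ with $s$ absolutely continuous.

The Faber polynomial $f_n$, which is monic of degree $n$, is defined by the following expansion near $\zeta=0$:
$$R_z(\zeta):=-\frac{\zeta\psi'(\zeta)}{\psi(\zeta)-z}=\sum_{n\ge0}f_n(z)\zeta^n.$$

**Lemma 1.** *As $n\to\infty$, we have $f_n(\psi(\zeta))=\zeta^{-n}+\sigma(\zeta)^{-n}+o(1)$ uniformly on $\mathbb T$.*

*Proof.* Put
$$k_z(e^{it})=2\operatorname{Re}R_z(e^{it})=-2s'(t)\operatorname{Im}\frac{\gamma'(s(t))}{\gamma(s(t))-z}.$$
Suppose first that $z=\psi(a)$ with $0<|a|<1$. Then $R_z+\zeta/(\zeta-a)$ belongs to $H^1$, and its $n$th Taylor coefficient is $f_n(z)-a^{-n}$ for $n\ge1$. On $\mathbb T$ we have $\zeta/(\zeta-a)=\sum_{j\ge0}a^j\zeta^{-j}$. Hence
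$$\widehat{k_z}(n)=f_n(z)-a^{-n}-\bar a^{\,n},\qquad n\ge1. \tag{2.1}$$

Now let $z=\gamma(s_0)$ and $z_\pm=z\pm i\delta\gamma'(s_0)$ with $\delta\ge0$ small. Write $\gamma(s_0+u)=z+\gamma'(s_0)\eta(u)$, so that $\eta=u+O(u^2)$ and $\eta'=1+O(u)$. For small $u\neq0$,
$$\frac12\Bigl(\frac{\gamma'}{\gamma-z_+}+\frac{\gamma'}{\gamma-z_-}\Bigr)=\frac{\eta\eta'}{\eta^2+\delta^2}=\frac{u}{u^2+\delta^2}\bigl(1+O(u)\bigr),$$
uniformly in $s_0$ and $\delta$. The imaginary part of this expression is bounded. For the remaining $u$, $|\eta|$ is bounded below. Thus there is a constant $C$ with
$$|k_{z_+}+k_{z_-}|\le C|s'|\quad\text{for all } z\in\mathsf E \text{ and all small }\delta\ge0. \tag{2.2}$$

If $z=\psi(\zeta)$ is not an endpoint of $\mathsf E$, the preimages of $z_\pm$ tend to the two points $\zeta,\sigma(\zeta)$ as $\delta\downarrow0$. Averaging (2.1) over $z_\pm$ and using dominated convergence gives
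$$\widehat{k_z}(n)=f_n(z)-\zeta^{-n}-\sigma(\zeta)^{-n}.$$
By (2.2) with $\delta=0$ and dominated convergence, $z\mapsto k_z$ is continuous from $\mathsf E$ to $L^1(\mathbb T)$. So the last identity also holds at the endpoints, and $\{k_z:z\in\mathsf E\}$ is compact in $L^1$. The Riemann–Lebesgue lemma holds uniformly on compact subsets of $L^1$, which proves the claim. ∎

We also need a simple observation.

> $(*)$ If $v$ is real and continuous on $\mathbb T$, then $\exp(v-\int v)$ is a uniform limit of functions $|q|$, where $q$ is a polynomial with $q(0)=1$.

Indeed, approximate $v-\int v$ by $\operatorname{Re}p$, where $p$ is a polynomial with $p(0)=0$, and truncate the Taylor series of $e^p$.

*Proof of Theorem 1.* Let $q=\sum q_j\zeta^j$ be a polynomial with $q_0=1$. For large $n$, the polynomial $\sum q_jf_{n-j}$ is monic of degree $n$. By Lemma 1 its norm on $\mathsf E$ is at most $\max_{\mathbb T}(|q|+|q\circ\sigma|)+o(1)$. So $(*)$ gives
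$$\limsup_{n\to\infty}\mathcal W_n(\mathsf E)\le e^{-\int v}\max_{\mathbb T}\bigl(e^v+e^{v\circ\sigma}\bigr) \tag{2.3}$$
for every real continuous $v$. Taking $v=0$ yields the bound 2.

Suppose the upper limit equals 2. Let $g$ be real and continuous, and take $v=t(g-g\circ\sigma)$ with $t\in\mathbb R$. Then $v\circ\sigma=-v$, and (2.3) becomes
$$2\le2-2t\int(g-g\circ\sigma)+O(t^2),\qquad t\to0.$$
Hence $\int g=\int g\circ\sigma$ for all $g$, so $\sigma$ preserves arc length. As it reverses orientation, $\sigma(\zeta)=\lambda/\zeta$ for some $\lambda\in\mathbb T$. Comparing Fourier coefficients in $\psi(\zeta)=\psi(\lambda/\zeta)$ gives $\psi(\zeta)=1/\zeta+b_0+\zeta/\lambda$. Therefore $\mathsf E$ is a segment. The converse follows from (1.1). ∎

## 3. Stars and quadratic preimages

### 3.1. A lower bound from the Poisson kernel

A function $F\in H^\infty$ with $F(0)=1$ has norm at least 1. The next lemma says that a symmetry like that of $1+\zeta^{2n}$ under $\zeta\mapsto1/\zeta$ doubles this bound in the limit.

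**Lemma 2.** *Let $\sigma:\mathbb T\to\mathbb T$ preserve Lebesgue measure, let $h$ be measurable with $|h|=1$ a.e., and put $U_n=\zeta^{2n}h$. Suppose that, for infinitely many $n\ge1$, we are given $F_n\in H^\infty$ such that*
$$F_n(0)=1,\qquad F_n\circ\sigma=F_n/U_n,\qquad U_n\circ\sigma=1/U_n\quad\text{a.e.}$$
*Then $\liminf\|F_n\|_\infty\ge2$ along these $n$.*

*Proof.* Consider any subsequence along which $\|F_n\|_\infty$ has a finite limit $A$. Composing the integrand with $\sigma$ shows that
$$\int F_nU_n^k=\int F_nU_n^{-k-1},\qquad k\in\mathbb Z. \tag{3.1}$$
For $k=0$ this integral is $F_n(0)=1$. For fixed $k\ge1$, the function $F_n\zeta^{2nk}$ has only frequencies $\ge2nk$, so the Cauchy–Schwarz inequality gives
$$\Bigl|\int F_nU_n^k\Bigr|\le\|F_n\|_\infty\Bigl(\sum_{j\le-2nk}\bigl|\widehat{h^k}(j)\bigr|^2\Bigr)^{1/2}\longrightarrow0.$$
By (3.1), then, $\int F_nU_n^k$ equals 1 for $k=0$ and $k=-1$, and it tends to 0 for every other $k$. Also $\int U_n^k=\widehat{h^k}(-2nk)\to0$ for $k\ne0$.

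Fix $0<r<1$ and form the Poisson kernel
$$K_n=\sum_{k\in\mathbb Z}r^{|k|}U_n^k=\frac{1-r^2}{|1-rU_n|^2}>0.$$
The geometric factors allow us to pass to the limit term by term, and we obtain
$$1+r=\lim\Bigl|\int F_nK_n\Bigr|\le A\lim\int K_n=A.$$
Let $r\uparrow1$. ∎

### 3.2. The weighted problem and the proof of Theorems 2 and 3

For $c\in\mathbb C$ and $s\ge0$, let
$$M_n(c,s)=\min_Q\max_{x\in[-2,2]}|x-c|^s|Q(x)|,$$
where $Q$ runs over the monic polynomials of degree $n$.

**Lemma 3.** *Write $c=\beta+1/\beta$ with $0<|\beta|\le1$. Then $M_n(c,s)\to2|\beta|^{-s}$ as $n\to\infty$.*

*Proof.* Put $x=\zeta+1/\zeta$ and
$$D(\zeta)=(1-\beta\zeta)^s(1-\bar\beta\zeta)^s,$$
with principal powers. Then $D\in H^\infty$ and $D(0)=1$. Since $(1-\beta\zeta)(1-\beta/\zeta)=\beta(c-x)$, we have
$$|D(\zeta)|=|D(1/\zeta)|=|\beta|^s|x-c|^s,\qquad\zeta\in\mathbb T. \tag{3.2}$$

*Lower bound.* Let $Q_n$ attain $M_n(c,s)$. The functions $F_n(\zeta)=\zeta^nD(\zeta)Q_n(\zeta+1/\zeta)$ satisfy the hypotheses of Lemma 2 with $\sigma(\zeta)=1/\zeta$ and $h(\zeta)=D(\zeta)/D(1/\zeta)$. By (3.2), $\|F_n\|_\infty=|\beta|^sM_n(c,s)$. Hence $\liminf|\beta|^sM_n(c,s)\ge2$.

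*Upper bound.* Let $q$ be a polynomial with $q(0)=1$. For $n>\deg q$, the symmetric Laurent polynomial $\zeta^{-n}q(\zeta)+\zeta^nq(1/\zeta)$ is a monic polynomial of degree $n$ in $x$. By (3.2),
$$|\beta|^sM_n(c,s)\le2\|Dq\|_\infty.$$
Fix $0<r<1$ and let $q$ run through the Taylor polynomials of $1/D(r\zeta)$, which converge uniformly on $\mathbb T$. Since $|1-a|\le|1/r-a|$ for $|a|\le1$, we get
$$\limsup_{n\to\infty}|\beta|^sM_n(c,s)\le2\max_{\zeta\in\mathbb T}\Bigl|\frac{D(\zeta)}{D(r\zeta)}\Bigr|\le2r^{-2s}.$$
Let $r\uparrow1$. ∎

*Proof of Theorems 2 and 3.* Consider $\mathsf E=\{z:z^m+c\in[-2,2]\}$, and let $T$ be monic of degree $mn+l$ with $0\le l<m$. The average $\frac1m\sum_{\omega^m=1}\omega^{-l}T(\omega z)$ has no larger norm on $\mathsf E$ than $T$. It has the form $z^lQ(z^m+c)$ with $Q$ monic of degree $n$, and every polynomial of this form is monic of degree $mn+l$. Substituting $x=z^m+c$ therefore gives
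$$\|T_{mn+l}^{\mathsf E}\|_{\mathsf E}=M_n(c,l/m).$$
For $l=0$ and $n\ge1$ this equals 2 by (1.1), so $\operatorname{Cap}(\mathsf E)=1$ by (1.2). With Lemma 3 we conclude that
$$\mathcal W_{mn}(\mathsf E)=2,\qquad\lim_{n\to\infty}\mathcal W_{mn+l}(\mathsf E)=2|\beta|^{-l/m}. \tag{3.3}$$

For the star $\mathsf E_m$ we have $c=0$ and $|\beta|=1$, so the limit is 2 in every residue class. Moreover,
$$\mathcal W_{2m-1}(\mathsf E_m)=\min_{a\in\mathbb C}\max_{x\in[-2,2]}|x|^{1-1/m}|x-a|=2^{2-1/m}\longrightarrow4,$$
because the points $x=\pm2$ show that $a=0$ is optimal. This proves Theorem 2.

After translation by $a/2$, the set in Theorem 3 is the case $m=2$. That theorem is then (3.3) with $1/\beta=(c+\sqrt{c^2-4})/2$. ∎

## 4. General connected preimages

Let $\mathsf E=P^{-1}([-2,2])$ be connected. By a linear change of $z$, we may take $P$ monic, of degree $d$ say. The maximum principle for $\operatorname{Im}P$ shows that $\mathbb C\setminus\mathsf E$ has no bounded component. So there is a conformal map $\psi(\zeta)=\operatorname{Cap}(\mathsf E)/\zeta+\cdots$ of $\mathbb D$ onto $\overline{\mathbb C}\setminus\mathsf E$.

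The map $J(\zeta)=\zeta+1/\zeta$ takes $\mathbb D$ conformally onto $\overline{\mathbb C}\setminus[-2,2]$. Thus $J^{-1}\circ P\circ\psi$ is a proper self-map of $\mathbb D$, that is, a finite Blaschke product. It vanishes only at 0, where it is asymptotic to $(\zeta/\operatorname{Cap}(\mathsf E))^d$. Therefore
$$\operatorname{Cap}(\mathsf E)=1,\qquad P(\psi(\zeta))=\zeta^d+\zeta^{-d}. \tag{4.1}$$
The cluster set of $\psi$ at a point of $\mathbb T$ is connected, and it is finite by (4.1). Hence $\psi$ extends continuously to $\mathbb T$. Injectivity of $\psi$ in $\mathbb D$, followed by continuity, gives
$$P(z)-\zeta^d-\zeta^{-d}=\prod_{\omega^d=1}\bigl(z-\psi(\omega\zeta)\bigr),\qquad0<|\zeta|\le1. \tag{4.2}$$

Call $z\in\mathsf E$ *generic* if $P(z)$ is neither $\pm2$ nor a critical value of $P$. This excludes finitely many points. Write $P(z)=u+1/u$ with $u\in\mathbb T$. By (4.1) and (4.2), a generic point has exactly two preimages under $\psi$, one with $\zeta^d=u$ and one with $\zeta^d=1/u$. Let $\sigma$ exchange them. Then
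$$\sigma(\zeta)=\lambda(\zeta)/\zeta,\qquad\lambda(\zeta)^d=1.$$
Up to a finite set, $\{\lambda=\omega\}$ is the closed set $\{\zeta\in\mathbb T:\psi(\omega/\zeta)=\psi(\zeta)\}$. The involution $\sigma$ acts as a reflection on each of these $d$ pieces, so it preserves Lebesgue measure.

*Proof of Theorem 4. Lower bound.* Put
$$F_n=\zeta^n\,T_n^{\mathsf E}\circ\psi,\qquad U_n=(\zeta/\sigma)^n=\zeta^{2n}\lambda^{-n}.$$
Then $F_n\in H^\infty$, $F_n(0)=1$, $F_n\circ\sigma=F_n/U_n$ and $U_n\circ\sigma=1/U_n$. The function $h=\lambda^{-n}$ depends only on $n$ modulo $d$, so Lemma 2 applies in each residue class. Since $\|F_n\|_\infty=\mathcal W_n(\mathsf E)$, we get $\liminf\mathcal W_n(\mathsf E)\ge2$.

*Upper bound.* Define
$$H(z,\xi)=\prod_{\omega^d=1,\ \omega\ne1}\bigl(z\xi-\xi\psi(\omega\xi)\bigr)=\sum_{j=0}^{d-1}h_j(\xi)(z\xi)^j,\qquad D(\xi)=\frac{\xi^{d-1}P'(\psi(\xi))}{d}.$$
The $h_j$ are analytic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. They satisfy $h_j(0)=1$, because $\prod_{\omega\ne1}(X-1/\omega)=1+X+\dots+X^{d-1}$.

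Below, $\sum_\xi$ runs over the $2d$ roots of $\xi^d+\xi^{-d}=P(z)$, counted with multiplicity. For $z\in\mathsf E$ these roots lie on $\mathbb T$, and at each of them (4.2) gives
$$H(z,\xi)=\begin{cases}d\,D(\xi)&\text{if }\psi(\xi)=z,\\0&\text{otherwise.}\end{cases} \tag{4.3}$$

Fix $\epsilon>0$ and a polynomial $q$ with $q(0)=1$. Choose polynomials $g_j$ with $g_j(0)=1$ and $\sum_j|z|^j\|g_j-qh_j\|_\infty<\epsilon$ for $z\in\mathsf E$. Set
$$Q_n(z)=\frac1d\sum_\xi\xi^{-n}\sum_{j=0}^{d-1}g_j(\xi)(z\xi)^j.$$
For $k\ge1$, the power sum $\frac1d\sum_\xi\xi^{-k}$ vanishes unless $d\mid k$. In that case it equals $u^{k/d}+u^{-k/d}$, where $u+1/u=P(z)$, and this is a monic polynomial of degree $k$ in $z$. So for large $n$, $Q_n$ is a polynomial of degree at most $n$. The only contribution to $z^n$ comes from the constant term of the one $g_j$ with $j\equiv n\pmod d$. Thus $Q_n$ is monic of degree $n$.

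By (4.3), $|Q_n|\le2\|qD\|_\infty+2\epsilon$ at generic points, and hence on all of $\mathsf E$ by continuity. Let $\epsilon\downarrow0$, apply $(*)$ with $v=-\log(|D|+\delta)$, and let $\delta\downarrow0$. This gives
$$\limsup_{n\to\infty}\mathcal W_n(\mathsf E)\le2\exp\int\log|D|.$$

It remains to check that the integral vanishes. On $\mathbb T$ we have $|D|=\prod_a|\psi-a|$, where $a$ runs over the zeros of $P'$ with multiplicity. Each $a$ lies in $\mathsf E$, since the roots in (4.2) are simple for $|\zeta|<1$. Write $P(a)=u+1/u$ with $u\in\mathbb T$. Then (4.2) with $z=a$ and rotation invariance yield
$$d\int\log|\psi-a|=\int\log\bigl|(\zeta^d-u)(\zeta^d-1/u)\bigr|=0.\qquad∎$$

## 5. Outlook and perspective

The lower bound in Lemma 3 uses almost nothing about the weight. Let $w\ge0$ be any bounded Borel function on $[-2,2]$ with
$$S(w):=\exp\int\log w(\zeta+1/\zeta)>0.$$
Take for $D$ the outer function with $D(0)=1$ and $|D|=w(\zeta+1/\zeta)/S(w)$ a.e. The same application of Lemma 2 gives
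$$\liminf_{n\to\infty}\|wQ_n\|_{[-2,2]}\ge2S(w)$$
for any monic polynomials $Q_n$ of degree $n$. This is the interval case of the conjecture of Alpan and Zinchenko [2, §1].

The arguments above are asymptotic, and they do not explain the monotonicity of $n\mapsto\mathcal W_{2mn+l}(\mathsf E_m)$ observed numerically in [5]. The corresponding result of [5] for orthogonal polynomials is a separate computation with Jacobi polynomials, which we have not revisited. Our upper bound in Section 4 depends on the polynomial $P$, so we do not settle the question in [5] about arbitrary connected sets with Stahl's $S$-property.
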